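\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S.\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\bS}{\overline\Sigma}
\newcommand{\op}{\mathrm{op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\KL}{\operatorname{KL}}

\title{Minimax signal thresholds for spot support screening\\ in continuous-time regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

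\begin{document}
\maketitle

\begin{abstract}
We study how large the $s$ nonzero spot coefficients of a continuous-time regression must be for a short list to retain them, given $n$ increments of $p$ covariates. Put $\varepsilon_n=\{(\log p)/n\}^{\alpha/(2\alpha+1)}$. Zhu (2026) proved sure screening at beta-min level $s\log s\,\varepsilon_n$ and gave a lower bound of order $\varepsilon_n$. Under the same averaged $\alpha$-H\"older condition, we show that an adaptive polynomial-time procedure succeeds at level $s^{(\alpha+1)/(2\alpha+1)}\varepsilon_n$. Under a pointwise H\"older condition it succeeds at level $s^{1/(2\alpha+1)}\varepsilon_n$. At error probability $1/p$, the first level is optimal for exact recovery, and the second is optimal for every list size polynomial in $s$. At a fixed error probability, under the pointwise condition and a bounded covariate spectrum, the threshold for exact recovery has order
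\[
\bigl[\{s^{1/\alpha}\log s+s^{1/(2\alpha)}\log p\}/n\bigr]^{\alpha/(2\alpha+1)},
\]
however large $p$ is relative to $s$, in a sparsity range containing that of the earlier theory. A procedure with two windows attains it.
\end{abstract}

\noindent\textit{MSC:} Primary 62G08, 62J05. Secondary 62C20, 60G44.\\
\textit{Keywords:} continuous-time regression, high-frequency data, variable screening, beta-min condition, minimax lower bound.

\section{Introduction}

A spot regression relates the instantaneous movements of a response to those of many covariates at one time $\tau$. It has to be estimated from a short window, and the covariance of the panel moves inside that window. This paper asks how large the nonzero spot coefficients must be before a list of $d$ covariates can be guaranteed to contain all of them. Our interest is in the joint dependence of this beta-min threshold on the sample size $n$, the dimension $p$, and the sparsity $s$.

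Continuous-time regression with a fixed number of factors is treated in \cite{AKX}. For large panels, local Dantzig and Lasso estimators are developed in \cite{KS,SK}. The maximum-norm error in \cite{KS} has order $s(\log p)^{1/2}n^{-1/4}$, for $1/2$-H\"older covariances whose inverses have bounded row sums. Selection over a whole time interval, with a fixed number of active factors, is studied in \cite{KY}. In discrete time there are related results for varying-coefficient models \cite{KP}, time-varying graphs \cite{ZLW,LKL}, and locally stationary series \cite{BLLC}.

The closest work is that of Zhu \cite{Zhu}, who brought sure screening \cite{FL} to the spot problem and whose model we use. Write $\varepsilon_n$ for $\{(\log p)/n\}^{\alpha/(2\alpha+1)}$, up to confidence and grid factors. Theorem~4 of \cite{Zhu} shows that a partial-residual procedure retains the regression support if the beta-min exceeds a multiple of $d\varepsilon_n$. There $d$ has order $s\log s$, or order $s$ under a further bound on the spectrum or the explained variance. Theorem~5 of \cite{Zhu} shows that order $\varepsilon_n$ is necessary. A gap of at least a factor $s$ remains. With independent and identically distributed observations, best subset selection incurs no power of $s$ \cite{Wai}, so one might expect the lower bound to be sharp.

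We show that neither bound has the right order. Sampling noise need not be amplified by sparsity. Localization bias, however, acts as an entrywise error in the Gram matrix, and such errors accumulate over the active coordinates, as in regression under matrix uncertainty \cite{RT}. The threshold comes from balancing these two effects.

Our first contribution is a polynomial-time procedure whose tuning does not use the smoothness or the beta-min. With a list of size proportional to $s$, it lowers the signal requirement to $s^{(\alpha+1)/(2\alpha+1)}\varepsilon_n$ under the model assumptions of \cite{Zhu}. If the H\"older condition holds pointwise rather than on average, the requirement is $s^{1/(2\alpha+1)}\varepsilon_n$. The compatibility conditions between dimension, window and truncation in \cite{Zhu} are not needed. The search at each window follows the forward--backward algorithm of Zhang \cite{Zhang} and the replacement step of Jain, Tewari and Dhillon \cite{JTD}. We combine the windows by taking a union, whose size is controlled by a geometric series.

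Our second contribution concerns very large $p$. A long window can remove all but a few candidate supports, after which a short window chooses among them. The factor $\log p$ is then multiplied by a smaller power of $s$. The proof counts the sparse vectors compatible with an entrywise error, a question related to list decoding for sparse approximation \cite{AGNR}.

Finally, we prove lower bounds based on low-coherence codes. Table~\ref{tab} shows when they match the upper bounds. The cases that remain open are listed in Section~\ref{sec:concl}.

\begin{table}[ht]
\centering\small
\caption{Beta-min levels at error probability $\eta$. Here $B$ is any fixed integer, and Corollary~\ref{cor} gives the full conditions.}
\label{tab}
\smallskip
\begin{tabular}{lll}
\toprule
Covariance paths & Sufficient order & Also necessary when\\
\midrule
Averaged H\"older, \cite{Zhu} & $s\log s\,\varepsilon_n$ & \\
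Averaged H\"older & $s^{(\alpha+1)/(2\alpha+1)}\varepsilon_n$ & $d=s$, $\eta\le p^{-1/B}$\\
Pointwise H\"older & $s^{1/(2\alpha+1)}\varepsilon_n$ & $d\le s^B$, $p\le(s/\eta)^B$\\
Pointwise, bounded spectrum & $\Bigl\{\frac{s^{1/\alpha}\log(s/\eta)+s^{1/(2\alpha)}\log(p/\eta)}{n}\Bigr\}^{\frac{\alpha}{2\alpha+1}}$ & $d=s$, or $d\le Bs$ and $\eta\le1/s$\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:model} describes the model and the procedures, Section~\ref{sec:theory} states the results, and Section~\ref{sec:concl} concludes. The Supplement that follows the references contains the proofs.

For a matrix $M$, we write $M_{UV}$ for a submatrix, and $\|M\|_{\max}$, $\|M\|_{\op}$ and $\|M\|_F$ for the entrywise, operator and Frobenius norms. The subscripts $X$ and $Y$ select the covariate and response coordinates, and $e_j$ is a coordinate vector. Subvectors are padded with zeros when needed. Constants $C,c>0$, and those implicit in $\asymp$, may depend on the fixed quantities $K,\phi,\alpha,L,\tau,B$ introduced below. They never depend on $n,p,s,d,a$ or $\eta$.

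\section{Model and screening procedures}\label{sec:model}

\subsection{Model and spot target}

The covariates $X\in\mathbb R^p$ and the response $Y$ satisfy
\[
\dd Y_t=\beta_{t-}^\top\dd X_t+\dd Y^\perp_t,
\]
where the continuous martingale parts of $X$ and $Y^\perp$ are orthogonal. The It\^o semimartingale $Z=(X^\top,Y)^\top$ is observed at the times $i/n$, $i=0,\dots,n$. Write
\[
Z_t=Z_0+\int_0^tb_u\,\dd u+Z^c_t+Z^d_t,\qquad \dd\langle Z^c\rangle_t=\Sigma_t\,\dd t .
\]
Here $Z^d$ is the sum of the jumps, the jump measure has compensator $\dd t\,F_t(\dd x)$, and $\Sigma_t$ and $\beta_t$ are adapted and c\`adl\`ag. Fix $\tau\in(0,1)$ and abbreviate $\Sigma=\Sigma_\tau$ and $\beta=\beta_\tau$. Orthogonality gives $\Sigma_{XY}=\Sigma_{XX}\beta$. The target is $S=\supp(\beta)$.

\subsection{Local estimation and screening procedures}

Let $\tau_n=\lceil n\tau\rceil/n$, and let $\cK\subseteq\{1,\dots,n-\lceil n\tau\rceil\}$ be any nonempty set of window lengths. The window of length $k$ is $(\tau_n,\tau_n+k/n]$, and $I$ denotes the closure of the longest window. Fix an error probability $0<\eta\le1/4$ and an upper bound $K\ge2$ for the spot variances. Put
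\[
\Lambda=\log\{2p\log_2(2n)/\eta\},\qquad \vartheta=8K\{\log(2np/\eta)/n\}^{1/2}.
\]
Following \cite{Man,Zhu}, replace each coordinate of an increment $\Delta_iZ$ by zero if its modulus exceeds $\vartheta$, and call the result $\widetilde\Delta_iZ$. With the sum and the integral taken over the window, set
\[
\hS(k)=\frac nk\sum_i\widetilde\Delta_iZ(\widetilde\Delta_iZ)^\top,\qquad \bS(k)=\frac nk\int\Sigma_t\,\dd t .
\]

The first procedure uses a local search. Let $G$ be a positive semidefinite matrix, indexed like $\Sigma$, with diagonal at most one. Define
\[
Q(z)=z^\top G_{XX}z-2z^\top G_{XY},\qquad \zeta(z)=G_{XY}-G_{XX}z .
\]
For a set $A$, let $z^A$ be the minimum-norm minimizer of $Q$ among vectors supported in $A$. Put $\underline z=\min_{j\in A}|z^A_j|$, with $\min\varnothing=\infty$, and $\overline\zeta=\|\zeta(z^A)\|_\infty$. The \emph{search at level $\lambda$} starts from $A=\varnothing$ and repeatedly applies the first applicable rule below. Ties are broken by index.
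\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $\underline z<\lambda/4$, delete the coordinate attaining $\underline z$.
\item If $\overline\zeta\le\lambda$, stop and return $A$.
\item If $\underline z<\overline\zeta/4$, swap the coordinate attaining $\underline z$ for the one attaining $\overline\zeta$.
\item Add the coordinate attaining $\overline\zeta$.
\end{enumerate}

\begin{algorithm}[Multiscale swap screening]\label{alg1}
Fix a list size $d$, a variance factor $\omega\ge1$ and a constant $C_1\ge1$. Start from $\widehat S=\varnothing$. For $\lambda=1/2,1/4,\dots$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Let $k(\lambda)$ be the smallest $k\in\cK$ with $k\ge C_1\omega\Lambda/\lambda^2$. Stop if there is none.
\item Let $A(\lambda)$ be the output of the search at level $\lambda$ for $G=\hS/\max(K,\max_i\hS_{ii})$, where $\hS=\hS(k(\lambda))$.
\item Stop if $|\widehat S\cup A(\lambda)|>d$. Otherwise add $A(\lambda)$ to $\widehat S$.
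\end{enumerate}
\end{algorithm}

Each search makes at most $6/\lambda^2\le6n$ moves, by Lemma~\ref{lem:search}. The algorithm therefore runs in polynomial time for every data set.

The second procedure is used to locate the minimax threshold. It takes as inputs the sparsity $s$, the beta-min $a$, a lower sparse eigenvalue $\phi$, and a complexity $\ell$.

\begin{algorithm}[Two-window selection]\label{alg2}
Put $\lambda=\phi^2\min(a,1/s)/13$, $k_1=\lceil C_1\Lambda/\lambda^2\rceil$ and $k_2=\lceil C_1\ell/a^2\rceil$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Let $\widehat{\mathcal A}$ consist of the supports of all vectors $z$ that have at most $s$ nonzero entries, each of modulus at least $a$, and satisfy $\|\hS_{XY}(k_1)-\hS_{XX}(k_1)z\|_\infty\le\lambda$.
\item Return the empty set if $\widehat{\mathcal A}$ is empty. Otherwise return a set $\widehat S\in\widehat{\mathcal A}$ minimizing
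\[
\min_{\supp(z)\subseteq A}\bigl\{z^\top\hS_{XX}(k_2)z-2z^\top\hS_{XY}(k_2)\bigr\}+\phi a^2|A|/32 .
\]
\end{enumerate}
\end{algorithm}

\section{Theoretical results}\label{sec:theory}

We begin with the adaptive guarantee, continue with the two-window bound, and finish with the lower bounds and the resulting thresholds.

\subsection{Adaptive regression-support screening}

\begin{assumption}\label{a1}
For some $r\in[0,1]$ and $K_J\ge0$, almost surely on $I$,
\[
\|b_t\|_\infty\le K,\qquad \max_i\Sigma_{ii,t}\le K,\qquad \int(\|x\|_\infty\wedge1)^rF_t(\dd x)\le K_J .
\]
\end{assumption}

The next two assumptions need only hold on an event $\cG$.

\begin{assumption}\label{a2}
For some $\alpha\in(0,1]$ and $L>0$, one of the following holds on $\cG$.
\begin{enumerate}[itemsep=0pt]
\item[(A)] $\|\bS(k)-\Sigma\|_{\max}\le L(k/n)^\alpha$ for all $k\in\cK$.
\item[(H)] $\|\Sigma_t-\Sigma\|_{\max}\le L(t-\tau)^\alpha$ for all $t\in I$.
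\end{enumerate}
\end{assumption}

\begin{assumption}\label{a3}
For some integers $s\ge1$ and $q$, and some $0<a\le s^{-1/2}$ and $0<\phi\le1/4$, on $\cG$,
\[
\max_i\Sigma_{ii}\le K,\qquad |S|\le s,\qquad \min_{j\in S}|\beta_j|\ge a,\qquad \Sigma_{UU}\succeq\phi I\ \text{ for all }U\subseteq\{1,\dots,p\},\ |U|\le q .
\]
\end{assumption}

Assumptions~1--3 of \cite{Zhu} imply these conditions with (A) and $q=d+s$. That paper standardizes the coordinates, which changes only constants because its variances are bounded above and below. Condition (H) holds under the factor structure used in \cite[Lemma~S.3]{Zhu} to verify (A). Since $\|\beta\|_2^2\le K/\phi$, a model with $s$ active coordinates has $a\le\{K/(\phi s)\}^{1/2}$, so the restriction on $a$ costs only a constant. Define
\[
\varepsilon_n=(\Lambda/n)^{\alpha/(2\alpha+1)},\qquad \cJ=K_J\,\frac sa\,\Bigl\{\frac{\log(2np/\eta)}n\Bigr\}^{1-r/2}.
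\]

\begin{theorem}\label{thm1}
There are constants $C_0,C_1$, depending only on $K$ and $\phi$, and a constant $C_2$ with the following property. Let Assumptions~\ref{a1}--\ref{a3} hold with $\min(d,q)\ge C_0s$. Run Algorithm~\ref{alg1} with $\omega\ge s$ under (A), or with any $\omega\ge1$ under (H). If
\begin{equation}\label{signal}
a\ge C_2\min_{k\in\cK}\Bigl\{\sqrt{\omega\Lambda/k}+s(k/n)^\alpha\Bigr\},
\end{equation}
then $S\subseteq\widehat S$ with probability at least $1-\eta-C\cJ-\Pp(\cG^c)$. On the same event, $A(\lambda_*)=S$, where $\lambda_*$ is the largest level strictly below $\phi a/(32K)$.
\end{theorem}

The choice $\omega=d$ is always admissible. On any grid, \eqref{signal} then replaces the factor $d$ of \cite{Zhu} by $\sqrt d$ in the noise term and by $s$ in the bias term. If $\cK$ is geometric and covers the balance of the two terms, the right side of \eqref{signal} has order $(s\omega^\alpha)^{1/(2\alpha+1)}\varepsilon_n$. With $\omega=d\asymp s$ under (A) and $\omega=1$ under (H), the sufficient levels are
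\begin{equation}\label{rates}
s^{(\alpha+1)/(2\alpha+1)}\varepsilon_n\qquad\text{and}\qquad s^{1/(2\alpha+1)}\varepsilon_n .
\end{equation}
For $\alpha=1/2$, the factor $s\log s$ becomes $s^{3/4}$ and $s^{1/2}$, respectively. No upper eigenvalue bound is used, and $\Sigma_t$ may depend on the past of $Z$.

\begin{remark}
The term $\cJ$ vanishes for continuous processes. Now let $K_J$ be fixed and $\Lambda=o(n)$. If $a$ exceeds the first level in \eqref{rates}, then $sa^2\le1$ gives $s/a\le(n/\Lambda)^{3\alpha/(4\alpha+3)}$, so $\cJ\to0$ for every $r\le1$. If $a$ exceeds the second level, then $s/a\le(n/\Lambda)^{3\alpha/(2\alpha+3)}$, so $\cJ\to0$ when $r<(6-2\alpha)/(2\alpha+3)$. This covers every $r\le1$ if $\alpha<3/4$. The compatibility conditions of \cite{Zhu} require $r<2/(2\alpha+1)$ at the balance, which is more restrictive.
\end{remark}

\subsection{Screening with two windows}

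Let $D\ge1$ be such that, on $\cG$, each row of $\Sigma_{XX}$ has at most $D$ entries of modulus greater than $1/s$. One can always take $D=p$. If $\|\Sigma_{XX}\|_{\op}\le\phi_+$ with $\phi_+\ge1$, one can take $D=\phi_+^2s^2$. Define
\[
\Psi(\ell)=\Bigl\{\frac{s^{1/\alpha}\ell+s^{1/(2\alpha)}\Lambda}n\Bigr\}^{\alpha/(2\alpha+1)} .
\]

\begin{theorem}\label{thm2}
There are constants $C_1,C_2$ with the following property. Let Assumptions~\ref{a1}, \ref{a2}(H) and \ref{a3} hold with $q\ge2s$, and let $\cK$ contain the windows used by Algorithm~\ref{alg2}. Put
\[
\ell=\log(2s/\eta)+\min(\log D,\ s\log s).
\]
If $a\ge C_2\Psi(\ell)$ and
\begin{equation}\label{range}
C_2\,s^{1+1/(4\alpha+2)}\varepsilon_n\le1,
\end{equation}
then $\widehat S=S$ with probability at least $1-\eta-C\cJ-\Pp(\cG^c)$. If step (i) is omitted and $\widehat{\mathcal A}$ contains all sets of size at most $s$, the same holds with $\ell=\Lambda$ and without \eqref{range}.
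\end{theorem}

For fixed $\eta$ and large $p$, we have $\Psi(\ell)\asymp s^{1/(4\alpha+2)}\varepsilon_n$, which halves the second exponent in \eqref{rates}. Theorem~4 of \cite{Zhu} can apply to a model with $s$ active coordinates only if $s^{3/2}\varepsilon_n\le C$. Up to a constant, \eqref{range} holds throughout that range.

\subsection{List-size minimax lower bounds}

Let $\cP_H(a)$ be the class of continuous models that satisfy Assumptions~\ref{a1}, \ref{a2}(H) and \ref{a3} almost surely, with $q=\lceil C_0s\rceil$ and all feasible windows. Let $\cP_H^+(a)$ be the subclass in which $\|\Sigma_{XX}\|_{\op}\le4$. Any larger fixed bound would serve equally well. Define $\cP_A(a)$ like $\cP_H(a)$, but with (A) imposed for the feasible windows $k\ge C_3n^{\alpha/(1+\alpha)}$, where $C_3$ is a large constant.

We say that screening is \emph{impossible} over a class if every measurable list with $|\widehat S|\le d$ has $\Pp(S\nsubseteq\widehat S)>\eta$ for some model in the class.

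\begin{theorem}\label{thm3}
Fix an integer $B\ge1$. There is a constant $c>0$ with the following property. Let $d\ge s\ge17$, $d_0=d-s+1$ and $a\le cs^{-1/2}$. Let $M$ be an integer with $4d_0\le M\le p-s+1$.
\begin{enumerate}[label=(\alph*)]
\item Let $\kappa=\sqrt s$, or $\kappa=s/\sqrt{\log M}$, or, provided $M\le s^B$, $\kappa=s$. Screening is impossible over $\cP_H(a)$ if
\[
a\le c\Bigl[\frac{\kappa^{1/\alpha}\log\{M/(d_0\eta)\}}n\Bigr]^{\alpha/(2\alpha+1)} .
\]
If $\kappa=\sqrt s$, or if $\kappa=s$ and $M\le Bs$, it is also impossible over $\cP_H^+(a)$.
\item If $d=s$, screening is impossible over $\cP_A(a)$ when
\[
a\le c\,s^{(\alpha+1)/(2\alpha+1)}\{\log(1/\eta)/n\}^{\alpha/(2\alpha+1)} .
\]
\end{enumerate}
\end{theorem}

The models used in the proof are Gaussian, with deterministic covariances and sparse coefficients at all times. Their full spot covariate covariance at $\tau$ has smallest eigenvalue at least $1/4$.

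For each class, let $a^*$ be the infimum of the values $a\le s^{-1/2}$ for which screening is not impossible.

\begin{corollary}\label{cor}
Let $17\le s\le d\le s^B$ and $p\ge\max(5d^{1+1/B},\log n)$. Each relation below holds whenever its right side is at most $cs^{-1/2}$.
\begin{enumerate}[label=(\roman*)]
\item Over $\cP_H$, if $p\le(s/\eta)^B$, then $a^*\asymp s^{1/(2\alpha+1)}\varepsilon_n$.
\item Over $\cP_H$, if \eqref{range} holds and $\log p\ge s^{1+1/(2\alpha)}\log s$, then $a^*\asymp\Psi(\log(s/\eta))$.
\item Over $\cP_H^+$, if \eqref{range} holds and either $d=s$, or $d\le Bs$ and $\eta\le1/s$, then $a^*\asymp\Psi(\log(s/\eta))$.
\item Over $\cP_A$, if $d=s$ and $\eta\le p^{-1/B}$, then $a^*\asymp s^{(\alpha+1)/(2\alpha+1)}\varepsilon_n$.
\end{enumerate}
\end{corollary}

Part (i) includes every $p$ when $\eta\le1/p$. In that part, Algorithm~\ref{alg1} is rate optimal as soon as $d\ge C_0s$. Part (iv) shows that the averaged condition makes exact recovery strictly harder than the pointwise one.

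\begin{remark}
The spectral bound cannot be removed from (iii) when $\alpha>1/2$. Fix $\eta$, let $\log p\asymp\sqrt s$, and take $M=p-s+1$ and $\kappa=s/\sqrt{\log M}$ in Theorem~\ref{thm3}. The resulting lower bound over $\cP_H$ exceeds $\Psi(\log(s/\eta))$ by a positive power of $s$.
\end{remark}

\section{Conclusions}\label{sec:concl}

The beta-min threshold for the spot regression support grows with the sparsity, but at a sublinear rate. The exponent is $1/(2\alpha+1)$ under pointwise smoothness when $p$ is polynomial in $s/\eta$. It falls to $1/(4\alpha+2)$ when $\eta$ is fixed and $p$ is very large. Under a spectral bound, a single formula covers the transition.

Three questions are not settled here. First, without a spectral bound and with $\eta$ fixed, our bounds do not match when $\log s\ll\log p\ll s^{1+1/(2\alpha)}\log s$. They differ by at most a factor of order $(\log p/\log s)^{\alpha/(2\alpha+1)}$. In this range the lower-bound construction depends on the smallest coherence of many vectors in dimension of order $s$, a problem discussed in \cite{Alon}. Second, under (A) and for lists of size $C_0s$, we only know that the optimal exponent lies between the two exponents in \eqref{rates}. Third, Algorithm~\ref{alg2} is neither adaptive nor polynomial in time, and we do not know whether \eqref{range} is needed.

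\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
\begin{center}\Large Supplement\end{center}

\section{Proof of Theorem~\ref{thm1}}

We use the following conventions in this section and the next. Probabilities are conditional on $\cF_\tau$. The conditions in Assumption~\ref{a3} are $\cF_\tau$-measurable and can fail only on $\cG^c$, so we suppose that they hold.

Under (H), we may also suppose that the H\"older bound holds almost surely. To see this, replace $\dd Z^c_t$ by $\Sigma^{1/2}\dd W'_t$ at the times where the bound fails, with $W'$ an independent Brownian motion. This preserves Assumption~\ref{a1} and does not change the increments on $\cG$. On the window of length $k$, (H) gives $\|\Sigma_t-\Sigma\|_{\max}\le2L(k/n)^\alpha$.

Put $\psi=\phi/(4K)$, $q_0=259s/\psi^2$ and $v=(-\beta^\top,1)^\top$. Then
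\[
(\Sigma v)_X=0,\qquad v^\top\Sigma v\le K,\qquad \|v\|_1\le C\sqrt s .
\]
For a fixed window, write $\hS=\hS(k)$, $\bS=\bS(k)$ and $\xi=(\hS v)_X=\hS_{XY}-\hS_{XX}\beta$. For disjoint sets $T,P$ with union $U$, define
\[
\xi_{P|T}=\xi_P-\hS_{PT}\hS_{TT}^{-1}\xi_T,\qquad \Gamma_{P|T}=\xi_U^\top\hS_{UU}^{-1}\xi_U-\xi_T^\top\hS_{TT}^{-1}\xi_T .
\]
Block inversion gives
\begin{equation}\label{schur}
\Gamma_{P|T}=\xi_{P|T}^\top(\hS_{PP}-\hS_{PT}\hS_{TT}^{-1}\hS_{TP})^{-1}\xi_{P|T},\qquad (\hS_{TT}^{-1}\xi_T)_j=(\hS_{TT}^{-1})_{jj}\,\xi_{j|T\setminus j}\quad(j\in T).
\end{equation}

We prove three bounds for the local covariance, with constants that depend only on $K$ and $\phi$, and then analyze the search. The first bound is a standard truncation estimate; compare \cite{JP}. Let $Z'=Z-Z^d$, let $\hS'$ be its untruncated local realized covariance, and put
\[
J_k=\frac{2\vartheta n}k\sum_{\tau_n<t\le\tau_n+k/n}\bigl(\|Z_t-Z_{t-}\|_\infty\wedge2\vartheta\bigr).
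\]

\begin{lemma}\label{lem:jump}
If $\Lambda\le n$, then $\E J_k\le CK_J\vartheta^{2-r}$. With probability at least $1-\eta/4$, $\|\hS(k)-\hS'(k)\|_{\max}\le J_k$ for all $k\in\cK$.
\end{lemma}

\begin{proof}
Since $\vartheta\le C$, Assumption~\ref{a1} gives $\int(\|x\|_\infty\wedge2\vartheta)F_t(\dd x)\le CK_J\vartheta^{1-r}$. This proves the first claim.

The drift contributes at most $K/n\le\vartheta/4$ to an increment. By the exponential martingale inequality, all coordinates of all $\Delta_iZ'$ in $I$ are at most $\vartheta/2$ in modulus, except with probability $2n(p+1)\exp\{-n\vartheta^2/(32K)\}\le\eta/4$. On this event,
\[
\|\widetilde\Delta_iZ-\Delta_iZ'\|_\infty\le\|\Delta_iZ^d\|_\infty\wedge2\vartheta .
\]
Indeed, in a retained coordinate the difference is the jump part and is at most $3\vartheta/2$. In a truncated coordinate it is at most $\vartheta/2$, while the jump part exceeds $\vartheta/2$. Each entry of the $i$th outer product therefore changes by at most $2\vartheta(\|\Delta_iZ^d\|_\infty\wedge2\vartheta)$. Now sum over $i$ and use the subadditivity of $y\mapsto y\wedge2\vartheta$.
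\end{proof}

From now on, conclusions are drawn on the event of Lemma~\ref{lem:jump}.

\begin{lemma}\label{lem:bilinear}
Let $w_1,w_2$ be $\cF_\tau$-measurable, with $w_i^\top\Sigma_tw_i\le\kappa_i$ almost surely on the window and $1\le\kappa_1\le\kappa_2$. Let $1\le x\le k$ and $\kappa_0=\min\{\kappa_2,\kappa_1\log(e\kappa_2)\}$. Outside an event of probability $Ce^{-x}$, the inequalities $w_i^\top\bS w_i\le2K$, $i=1,2$, imply
\[
|w_1^\top(\hS-\bS)w_2|\le C\Bigl\{\sqrt{\kappa_0x/k}+\sqrt{\kappa_1\kappa_2}\,x/k+\|w_1\|_1\|w_2\|_1(n^{-1/2}+J_k)\Bigr\}.
\]
\end{lemma}

\begin{proof}
Rescale time by $n$ and the processes by $\sqrt n$, so that the window is $(0,k]$ and the increments have length one. For $t\in(i-1,i]$ write $V^\circ_t=V_t-V_{i-1}$, and let $\E_{i-1}$ denote conditional expectation at time $i-1$.

Let $V$ be a continuous local martingale, starting at zero, with $\dd\langle V\rangle_t\le\kappa\,\dd t$. Following the method of mixtures \cite{PKL}, integrate the inequality $\E_{i-1}\exp(yV_t^\circ-y^2\langle V\rangle^\circ_t/2)\le1$ over $y\sim N(0,1/\kappa)$. With $u=\langle V\rangle_t^\circ/\kappa\le1$, the mixture equals $(1+u)^{-1/2}\exp[(V^\circ_t)^2/\{2\kappa(1+u)\}]$. Hence
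\[
\E_{i-1}\exp\Bigl\{\frac{(V_t^\circ)^2}{4\kappa}-\frac{\langle V\rangle^\circ_t}{2\kappa}\Bigr\}\le1,\qquad \E_{i-1}\exp\Bigl\{\Bigl(\frac{(V_t^\circ)^2}{4\kappa}-y\Bigr)_+\Bigr\}\le1+2e^{-y}\quad(y\ge0).
\]
Apply Jensen's inequality in $t$, iterate over $i$, and use Markov's inequality. Each of the following three bounds then holds with probability at least $1-e^{-x}$:
\begin{gather}
\sum_i(\Delta_iV)^2\le2\langle V\rangle_k+4\kappa x,\label{m1}\\
\int_0^k(V^\circ_t)^2\,\dd t\le2\langle V\rangle_k+4\kappa x,\qquad \int_0^k\{(V^\circ_t)^2-4\kappa y\}_+\,\dd t\le4\kappa(2ke^{-y}+x).\label{m2}
\end{gather}

Let $N=w_1^\top Z^c$ and $V=w_2^\top Z^c$. Integration by parts gives
\[
\mathcal M:=\sum_i\Delta_iN\Delta_iV-\langle N,V\rangle_k=\int N^\circ\dd V+\int V^\circ\dd N .
\]
The quadratic variation of this stochastic integral is at most $2\int(N^\circ)^2\dd\langle V\rangle+2\int(V^\circ)^2\dd\langle N\rangle$. Suppose that $\langle N\rangle_k,\langle V\rangle_k\le2Kk$. The first bound in \eqref{m2} gives
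\[
\int(V^\circ)^2\dd\langle N\rangle\le C(\kappa_1k+\kappa_1\kappa_2x),\qquad \int(N^\circ)^2\dd\langle V\rangle\le C(\kappa_2k+\kappa_1\kappa_2x).
\]
The second bound in \eqref{m2}, with $y=\log\kappa_2$, also gives
\[
\int(N^\circ)^2\dd\langle V\rangle\le4\kappa_1y\langle V\rangle_k+\kappa_2\int\{(N^\circ)^2-4\kappa_1y\}_+\dd t\le C\{\kappa_1k\log(e\kappa_2)+\kappa_1\kappa_2x\}.
\]
Thus $\langle\mathcal M\rangle\le V_0:=C(\kappa_0k+\kappa_1\kappa_2x)$. The inequality $\Pp(|\mathcal M|\ge\sqrt{2V_0x},\ \langle\mathcal M\rangle\le V_0)\le2e^{-x}$ yields the first two terms of the claim.

The rescaled drift increments of $w_i^\top Z'$ are at most $K\|w_i\|_1n^{-1/2}$. By \eqref{m1} with $\kappa=K\|w_i\|_1^2$, the mean squared increment of $w_i^\top Z^c$ is at most $6K\|w_i\|_1^2$. By Cauchy--Schwarz, the drift contributes at most $C\|w_1\|_1\|w_2\|_1n^{-1/2}$. Lemma~\ref{lem:jump} accounts for the jumps.
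\end{proof}

Under (H), a Gaussian coupling removes the factor $s$ from the sampling variance. Put
\[
\delta_k=sL(k/n)^\alpha+\sqrt{s/n}+sJ_k .
\]

\begin{lemma}\label{lem:coupling}
Assume (H). Let $T,P$ be disjoint $\cF_\tau$-measurable sets whose union $U$ satisfies $|U|\le\min(q,q_0)$. Let $x\ge1$ and $k\ge C(|U|+x)$. Outside an event of probability $Ce^{-x}$, the inequality $\delta_k\le c$ implies
\[
\hS_{UU}\succeq\tfrac12\Sigma_{UU},\qquad \Gamma_{P|T}^{1/2}\le C\Bigl\{\sqrt{(|P|+x)/k}+\delta_k\Bigr\}.
\]
\end{lemma}

\begin{proof}
List $T$ before $P$, and take a lower triangular matrix $F$ with $F\Sigma_{UU}F^\top=I$. Then $\|F\|_{\op}\le\phi^{-1/2}$. Let $W''$ be an independent scalar Brownian motion and put $\varsigma^2=1+v^\top\Sigma v$. Adding $W''$ avoids a lower bound on the residual variance. For either sign, the martingale
\[
N=\bigl(FX^c_U,\ (v^\top Z^c\pm W'')/\varsigma\bigr)
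\]
has a spot covariance $H_t$ with $H_\tau=I$. Every unit linear combination of its coordinates loads on $Z^c$ with $\ell_1$ norm at most $C\sqrt s$. Hence $\|H_t-I\|_{\op}\le\delta:=CsL(k/n)^\alpha$ on the window. We may suppose that $\delta\le1/2$, since otherwise $\delta_k>c$. By L\'evy's theorem, $W=\int H_t^{-1/2}\dd N_t$ is a standard Brownian motion. The martingale $N-W$ has spot covariance $(H_t^{1/2}-I)^2\preceq\delta^2I$.

Let $\mathbb G$ be the $k\times(|U|+1)$ matrix of increments of $W$, multiplied by $\sqrt{n/k}$. Let $\mathbb D$ be the corresponding matrix for $N-W$ plus the drift of $(FX_U,v^\top Z/\varsigma)$. Apply \eqref{m1} on a $1/2$-net of the unit sphere with at most $5^{|U|+1}$ points. With probability at least $1-e^{-x}$,
\[
\|\mathbb D\|_{\op}\le C\delta+C\sqrt{s/n}.
\]
The singular values of a $k\times m$ standard Gaussian matrix lie within $\sqrt m+\sqrt{2x}$ of $\sqrt k$, except with probability $2e^{-x}$ \cite[Theorem~II.13]{DS}. So we may also suppose that $\|\mathbb G^\top\mathbb G-I\|_{\op}\le1/8$.

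Write $\mathbb G=(\mathbb G_T,\mathbb G_P,g)$ and $\mathbb G_U=(\mathbb G_T,\mathbb G_P)$. Put
\[
\widehat A=F\hS_{UU}F^\top,\qquad y^\pm=\varsigma^{-1}F\Bigl(\xi_U\pm\frac nk\sum_i\Delta_iZ'_U\,\Delta_iW''\Bigr).
\]
By Lemma~\ref{lem:jump}, these differ in norm by at most $CsJ_k$ from the corresponding blocks of $(\mathbb G+\mathbb D)^\top(\mathbb G+\mathbb D)$. Therefore
\[
\|\widehat A-\mathbb G_U^\top\mathbb G_U\|_{\op}+\|y^\pm-\mathbb G_U^\top g\|_2\le C\delta_k .
\]
For small $c$, this gives $\|\widehat A-I\|_{\op}\le1/2$, and hence the first claim.

The map $\varphi(A,y)=y_P-A_{PT}A_{TT}^{-1}y_T$ is Lipschitz, with a numerical constant, on the set where $\|A-I\|_{\op}\le1/2$ and $\|y\|_2\le1$. If $\Pi$ projects onto the columns of $\mathbb G_T$, then
\[
\varphi(\mathbb G_U^\top\mathbb G_U,\mathbb G_U^\top g)=\mathbb G_P^\top(I-\Pi)g .
\]
Given $\mathbb G_U$ with $\|\mathbb G_U\|_{\op}^2\le2$, this vector is centered Gaussian with covariance at most $2I/k$. Its norm is at most $C\sqrt{(|P|+x)/k}$, except with probability $e^{-x}$. Thus $\|\varphi(\widehat A,y^\pm)\|_2\le C\{\sqrt{(|P|+x)/k}+\delta_k\}$ for both signs.

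Finally, $\Gamma_{P|T}$ is unchanged by the triangular transformation $F$. By \eqref{schur}, it is at most $2\|\varphi(\widehat A,F\xi_U)\|_2^2$. Since $\varphi$ is linear in $y$ and $F\xi_U=\varsigma(y^++y^-)/2$, the second claim follows.
\end{proof}

The next lemma is deterministic.

\begin{lemma}\label{lem:search}
The search at level $\lambda$ makes at most $6/\lambda^2$ moves, and every set it visits has at most $4/\lambda^2$ elements. Suppose in addition that $G_{UU}\succeq\psi I$ for $|U|\le q_0$, and that there are a set $T\subseteq S$ and a vector $\tilde z$ supported in $S$ with
\[
\zeta_T(\tilde z)=0,\qquad \|\zeta(\tilde z)\|_\infty\le\psi\lambda/16,\qquad |\tilde z_j|\le\lambda/8\quad(j\notin T).
\]
Then the output $A$ satisfies
\[
|A\setminus S|\le\frac{64}{\psi\lambda}\sum_j|\tilde z_j|\,\mathbf 1\{|\tilde z_j|\le4\lambda/\psi\}.
\]
If $|\tilde z_j|>4\lambda/\psi$ for every $j\in S$, then $A=S$.
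\end{lemma}

\begin{proof}
We have $Q\ge-1$ and $\zeta_A(z^A)=0$. A deletion raises the minimum of $Q$ by at most $\underline z^2<\lambda^2/16$. An addition lowers it by at least $\overline\zeta^2$. For a swap, set the old coordinate to zero and the new one to its score. This changes $Q$ by at most $-2\overline\zeta^2+(\overline\zeta+\underline z)^2\le-7\overline\zeta^2/16$. Every move therefore lowers $Q(z^A)+\lambda^2|A|/4$ by at least $3\lambda^2/16$. This quantity starts at zero, so the first two claims follow.

Consider a set $A$ with $\underline z\ge\lambda/4$ and $|A\cup S|\le q_0$, and put $\Delta=z^A-\tilde z$. Then
\[
\psi\|\Delta\|_2^2\le\Delta^\top G_{XX}\Delta=\sum_j\Delta_j\{\zeta_j(\tilde z)-\zeta_j(z^A)\}.
\]
The terms with $j\in A\cap T$ vanish. For $j\in A\setminus T$ we have $|\Delta_j|\ge\lambda/8$, so the term is at most $\psi\Delta_j^2/2$. For $j\notin A$ we have $\Delta_j=-\tilde z_j$. Hence
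\begin{equation}\label{key}
\frac\psi2\|\Delta\|_2^2\le2\max(\overline\zeta,\lambda)\sum_{j\notin A}|\tilde z_j| .
\end{equation}

The set grows only under rule (iv), when $\overline\zeta>\lambda$ and $\underline z\ge\overline\zeta/4$. In that case \eqref{key} gives $\|\Delta\|_2\le4\overline\zeta\sqrt s/\psi$, and so
\[
|A\setminus S|\le\|\Delta\|_2^2/\underline z^2\le256s/\psi^2 .
\]
By induction, every visited set has $|A|\le s+256s/\psi^2+1$, and thus $|A\cup S|\le q_0$.

At termination, $\overline\zeta\le\lambda$ and $\underline z\ge\lambda/4$. Now \eqref{key} gives
\[
\frac{\psi\lambda^2}{32}|A\setminus S|\le\sum_{j\notin A}|\tilde z_j|\Bigl(2\lambda-\frac\psi2|\tilde z_j|\Bigr).
\]
The terms with $|\tilde z_j|>4\lambda/\psi$ are strictly negative. Both remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $C_0=1600/\psi^2$ and $C_1=\epsilon^{-2}$, where $\epsilon>0$ is a small constant depending on $K$ and $\phi$. Note that $\psi a/16\le\lambda_*<\psi a/8$. Call a level \emph{fine} if $\lambda_*\le\lambda\le s^{-1/2}$. There are at most $\log_2(2n)$ such levels.

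Let $k_*$ attain the minimum in \eqref{signal}. For large $C_2$, the window $k(\lambda)$ exists and is at most $k_*$ for every $\lambda\ge\lambda_*$. Multiplying $a^2\ge C_2^2\omega/k_*$ by $a\ge C_2sk_*/n$ gives $a^2\ge a^3\ge C_2^3s\omega/n$. By Lemma~\ref{lem:jump} and Markov's inequality, the probability that $sJ_{k(\lambda)}>\epsilon\lambda/2$ at some fine level is at most
\[
CsK_J\vartheta^{2-r}\sum_{\lambda\ge\lambda_*}\lambda^{-1}\le C\cJ .
\]
Outside this event and for large $C_2$, every fine level satisfies, with $k=k(\lambda)$,
\begin{equation}\label{small}
\sqrt{\omega\Lambda/k}\le\epsilon\lambda,\qquad sL(k/n)^\alpha+\sqrt{s\omega/n}+sJ_k\le\epsilon\lambda .
\end{equation}

Fix a fine level and put $T=\{j:|\beta_j|>\lambda/8\}$. We claim that on $\cG$, outside a further event of probability $\eta/\{2\log_2(2n)\}$,
\begin{equation}\label{good}
\max_i\hS_{ii}\le2K,\qquad \hS_{UU}\succeq\frac\phi2I\quad(|U|\le q_0),\qquad \max_{j\le p}|\xi_{j|T\setminus j}|\le C\epsilon\lambda .
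\end{equation}
Lemma~\ref{lem:bilinear} is used $O(p^2)$ times below, with $x$ equal to a large multiple of $\Lambda$. For coordinate vectors, it gives $\|\hS-\bS\|_{\max}\le C\epsilon\lambda(\omega^{-1/2}+s^{-1})$. This proves the first inequality in \eqref{good}.

\emph{Case (H).} Here $k\ge s\Lambda/\epsilon^2$ and $\delta_k\le\epsilon\lambda$. Apply Lemma~\ref{lem:coupling} to each of the at most $(2p)^{q_0}$ sets $U$, with $x=Cq_0\Lambda$, to get the second inequality. Apply it to the pairs $(T\setminus j,\{j\})$, with $x=C\Lambda$. Since $\xi_{j|T\setminus j}^2\le2K\Gamma_{j|T\setminus j}$, this gives the third.

\emph{Case (A).} Here $\omega\ge s$, so $\|\hS-\Sigma\|_{\max}\le C\epsilon\lambda/\sqrt s\le C\epsilon/s$. The second inequality follows. Fix $j$, and put $T'=T\setminus j$ and $w=e_j-\Sigma_{T'T'}^{-1}\Sigma_{T'j}$. Then
\[
(\Sigma w)_{T'}=0,\qquad w^\top\Sigma v=0,\qquad w^\top\Sigma w\le K,\qquad \|w\|_1\le C\sqrt s .
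\]
A direct expansion shows that
\[
\xi_{j|T'}=w^\top\hS v-(\hS w)_{T'}^\top\hS_{T'T'}^{-1}\xi_{T'} .
\]
Both $w$ and $v$ have spot variance at most $Cs$. By (A) and \eqref{small}, their averaged variance is at most $2K$. Lemma~\ref{lem:bilinear} with $\kappa_1=\kappa_2=Cs$, together with (A) and \eqref{small}, gives $|w^\top\hS v|\le C\epsilon\lambda$. With $\kappa_1=K$ and $\kappa_2=Cs$, it gives
\[
\|(\hS w)_{T'}\|_\infty+\|\xi_{T'}\|_\infty\le C\epsilon\lambda\sqrt{\log(es)/s}.
\]
Therefore $|\xi_{j|T'}|\le C\epsilon\lambda+C\epsilon^2\lambda^2\log(es)\le C\epsilon\lambda$, because $\lambda\le s^{-1/2}$. This proves \eqref{good}.

Now put $\tilde z=\beta+\hS_{TT}^{-1}\xi_T$. The normalizing factor in $G$ lies in $[K,2K]$, so $G_{UU}\succeq\psi I$ for $|U|\le q_0$. The vector $\hS_{XY}-\hS_{XX}\tilde z$ vanishes on $T$ and has entries $\xi_{j|T}$ elsewhere. For small $\epsilon$, \eqref{schur} and \eqref{good} verify the conditions of Lemma~\ref{lem:search} and give $\|\tilde z-\beta\|_\infty\le\lambda/16$. Since $\tilde z=\beta$ outside $T$, we have $|\beta_j|/2\le|\tilde z_j|\le3|\beta_j|/2$ for every $j$. Consequently,
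\[
\sum_{\lambda\text{ fine}}|A(\lambda)\setminus S|\le\frac{96}\psi\sum_{j\in S}\ \sum_{\lambda\ge\psi|\beta_j|/8}\frac{|\beta_j|}\lambda\le\frac{1536s}{\psi^2}.
\]
The levels above $s^{-1/2}$ contribute at most $\sum4/\lambda^2\le16s/3$ coordinates. The union over all $\lambda\ge\lambda_*$ thus has at most $C_0s\le d$ elements, so the algorithm reaches and accepts the level $\lambda_*$. At that level, $|\tilde z_j|\ge a/2>4\lambda_*/\psi$ on $S$, and Lemma~\ref{lem:search} gives $A(\lambda_*)=S$. Adding the exceptional probabilities completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

Let $\lambda$ be as in Algorithm~\ref{alg2}. Let $\mathcal A$ be the family of supports of vectors $z$ that have at most $s$ nonzero entries, each of modulus at least $a$, and satisfy $\|\Sigma_{XX}(z-\beta)\|_\infty\le3\lambda$. This family is $\cF_\tau$-measurable. For every $2s$-sparse vector $\Delta$,
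\begin{equation}\label{l1}
\phi\|\Delta\|_2^2\le\|\Delta\|_1\|\Sigma_{XX}\Delta\|_\infty,\qquad \|\Delta\|_1\le(2s/\phi)\|\Sigma_{XX}\Delta\|_\infty .
\end{equation}

\begin{lemma}\label{lem:count}
We have $|\mathcal A|\le s^{2s}$. Among the sets $A\setminus S$ with $A\in\mathcal A$, at most $(2sD)^m$ have $m$ elements.
\end{lemma}

\begin{proof}
Choose one vector $z$ for each support. By \eqref{l1}, $\|z-\beta\|_1\le6s\lambda/\phi\le sa/2$. For each $j$, divide the interval $[\beta_j-sa/2,\beta_j+sa/2]$ into $s^2$ cells of length $a/s$.

Suppose that two chosen vectors $z\ne z'$ fall in the same cell at every coordinate common to their supports. Put $\Delta=z-z'$, and let $E$ be the symmetric difference of the supports. Then $E$ is nonempty and $|\Delta_j|\ge a$ on $E$, so
\[
\|\Delta\|_1\le\|\Delta_E\|_1+a\le2\|\Delta\|_2^2/a .
\]
Since $\|\Sigma_{XX}\Delta\|_\infty\le6\lambda$, \eqref{l1} gives $\phi\le12\lambda/a$, which contradicts the choice of $\lambda$. Thus any two chosen vectors fall in different cells at some common coordinate.

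We now argue as in the proof of Kraft's inequality. Draw a uniform cell independently for each coordinate. The events that $z$ agrees with the draw throughout its support are pairwise disjoint, and each has probability at least $s^{-2s}$. This proves the first bound.

For the second, join $j$ and $l$ when $|\Sigma_{jl}|>1/s$. Suppose that a nonempty set $P\subseteq\supp(z)\setminus S$ has no edge to the rest of $\supp(z)\cup S$. Multiplying $\Sigma_{XX}(z-\beta)$ by $z_P^\top$ gives
\[
\phi\|z_P\|_2^2\le\|z_P\|_1\bigl(3\lambda+\|z-\beta\|_1/s\bigr)\le\frac{9\lambda}{\phi a}\|z_P\|_2^2,
\]
which is again a contradiction. So $\supp(z)\setminus S$ can be ordered in such a way that each element is adjacent to $S$ or to an earlier element. There are at most $2sD$ choices at each step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $C_1=\epsilon^{-2}$ with $\epsilon$ small. The assumptions give $\lambda\ge cC_2s^{1/(4\alpha+2)}\varepsilon_n$ and $a\ge C_2(s^{1/\alpha}\ell/n)^{\alpha/(2\alpha+1)}$. By taking $C_2$ large, we can therefore arrange that
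\begin{equation}\label{windows}
\sqrt s\,(k_1/n)^\alpha\le\epsilon'\lambda,\qquad s(k_2/n)^\alpha\le\epsilon'a,
\end{equation}
where $\epsilon'>0$ is any prescribed constant. We have $k/n\le(k/n)^\alpha$, $k_1\ge\lambda^{-2}$ and $k_2\ge a^{-2}$. It follows that $s/n\le\epsilon'\sqrt s\lambda^3\le\epsilon'\lambda^2$ and $s/n\le\epsilon'a^2$. Also $\sqrt s/\lambda\le Cs/a$. By Markov's inequality and for small $\epsilon'$, outside an event of probability $C\cJ$,
\[
\sqrt s\,\{L(k_1/n)^\alpha+n^{-1/2}+J_{k_1}\}\le\epsilon\lambda,\qquad \delta_{k_2}\le\epsilon a .
\]

\emph{First window.} By (H), $v^\top\Sigma_tv\le K+CsL(k_1/n)^\alpha\le2K$. Apply Lemma~\ref{lem:bilinear} with $\kappa_1=\kappa_2=2K$ and $x=C\Lambda$. Except with probability $\eta/4$,
\[
\|\hS(k_1)-\Sigma\|_{\max}\le\lambda,\qquad \|\xi\|_\infty\le\lambda .
\]
The second inequality shows that $S\in\widehat{\mathcal A}$. If $z$ is feasible in step (i) and $\Delta=z-\beta$, then \eqref{l1} gives
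\[
\|\Sigma_{XX}\Delta\|_\infty\le2\lambda+\lambda\|\Delta\|_1\le2\lambda+\tfrac13\|\Sigma_{XX}\Delta\|_\infty .
\]
Hence $\widehat{\mathcal A}\subseteq\mathcal A$.

\emph{Second window.} By Lemma~\ref{lem:count}, at most $e^{2m\ell}$ of the sets $P=A\setminus S$, $A\in\mathcal A$, have $m\ge1$ elements. If step (i) is omitted, let $\mathcal A$ contain all sets of size at most $s$. The same count then holds with $\ell=\Lambda$, and only the second inequality in \eqref{windows} is needed.

Apply Lemma~\ref{lem:coupling} to each pair $(S,P)$ with $x=C|P|\ell$, and to each pair $(S\setminus j,\{j\})$, $j\in S$, with $x=C\ell$. This is allowed because $k_2\ge s\ell/\epsilon^2$. Let $z^A$ now denote the least squares fit on $A$ at the window $k_2$, and write $U=S\cup P$. Using \eqref{schur}, we obtain, except with probability $\eta/4$ and for all these $P$,
\[
\hS_{UU}\succeq\frac\phi2I,\qquad \Gamma_{P|S}\le C\epsilon^2a^2|P|,\qquad \|z^S-\beta\|_\infty\le a/2 .
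\]

Take $A\in\widehat{\mathcal A}$ with $A\ne S$, and put $P=A\setminus S$ and $\Delta=z^A-z^S$. The score $\zeta=\hS_{XY}-\hS_{XX}z^S$ vanishes on $S$ and satisfies $\zeta_U^\top\hS_{UU}^{-1}\zeta_U=\Gamma_{P|S}$. By Cauchy--Schwarz, the least squares criterion at $A$ exceeds that at $S$ by
\[
\Delta^\top\hS_{XX}\Delta-2\Delta^\top\zeta\ \ge\ \tfrac12\Delta^\top\hS_{XX}\Delta-2\Gamma_{P|S}\ \ge\ \frac{\phi a^2}{16}|S\setminus A|-C\epsilon^2a^2|P| .
\]
The penalties differ by $\phi a^2(|P|-|S\setminus A|)/32$. For small $\epsilon$ the total is positive, so $\widehat S=S$.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}

We use the usual testing reduction behind Fano's inequality, with the divergence taken in both directions. Write $\KL^{\mathrm s}(P,P')=\KL(P,P')+\KL(P',P)$.

\begin{lemma}\label{lem:test}
Let $P_0,\dots,P_M$ be laws of the data. For $j\ge1$, let $P_j$ have spot support $S_0\cup\{j\}$, where $|S_0|=s-1$ and $j\notin S_0$. If $M\ge4d_0$ and $\KL^{\mathrm s}(P_j,P_0)<\frac14\log\{M/(d_0\eta)\}$ for all $j$, then screening is impossible over $\{P_1,\dots,P_M\}$.
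\end{lemma}

\begin{proof}
At most $d_0$ of the events $E_j=\{S_0\cup\{j\}\subseteq\widehat S\}$ can occur together. Hence $P_0(E_j)\le d_0/M\le1/4$ for some $j$. If $P_j(E_j)\ge1-\eta$, the data processing inequality gives
\[
\KL(P_j,P_0)\ge\tfrac34\log(M/d_0)-\log2,\qquad \KL(P_0,P_j)\ge\tfrac34\log(1/\eta)-\log2 .
\]
Since $M/(d_0\eta)\ge16$, the sum is at least $\frac14\log\{M/(d_0\eta)\}$. This is a contradiction.
\end{proof}

We also use an elementary Gaussian bound. If $\Sigma_0^{-1/2}\Sigma_1\Sigma_0^{-1/2}=I+E$ and $E$ has eigenvalues $x_i\in[-1/2,1/2]$, then
\begin{equation}\label{gauss}
\KL^{\mathrm s}\{N(0,\Sigma_1),N(0,\Sigma_0)\}=\frac12\sum_i\frac{x_i^2}{1+x_i}\le\|E\|_F^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm3}]
\emph{A general construction.} Split the covariates into a block $T$ of size $m<s$ and its complement $N$. Let $u$ equal $m^{-1/2}$ on $T$ and zero elsewhere. Suppose that we have a correlation matrix $R\succeq I/2$ on $N$, vectors $\gamma,w_1,\dots,w_M$ on $N$, and $\mu\in[m^{-1/2},1]$ such that
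\begin{equation}\label{design}
\gamma^\top R\gamma\le\tfrac14,\qquad w_j^\top Rw_j\le C,\qquad \|Rw_j\|_\infty+|\gamma^\top Rw_j|\le C\mu .
\end{equation}
Put $w_0=0$, $\sigma^2=3/4-\gamma^\top R\gamma$ and $f(t)=a(1-|t-\tau|/h)_+$. With independent standard Brownian motions $W_N,W_T,W_0$, let $P_j$ be the law of the observations under
\begin{align*}
\dd X_N&=R^{1/2}\dd W_N,\qquad \dd X_T=\dd W_T-2f(t)\,u\,w_j^\top\dd X_N,\\
\dd Y&=\tfrac12u^\top\dd W_T+\gamma^\top\dd X_N+\sigma\,\dd W_0 .
\end{align*}
Substituting for $\dd W_T$ shows that the regression coefficient is
\[
\beta_t=u/2+\gamma+f(t)w_j .
\]
The alternative changes only the block $X_T$. Its covariance is $\Sigma_t^j=A_t\Sigma^0A_t^\top$, where $A_t=I-2f(t)uw_j^\top$ and $\Sigma^0$ is the constant covariance under $P_0$.

The $(T,N)$, $(T,Y)$ and $(T,T)$ blocks of $\Sigma^j_t-\Sigma^0$ are, respectively,
\begin{equation}\label{blocks}
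-2f\,u(Rw_j)^\top,\qquad -2f\,(\gamma^\top Rw_j)\,u,\qquad 4f^2(w_j^\top Rw_j)\,uu^\top .
\end{equation}
The remaining blocks follow by symmetry or vanish. By \eqref{design},
\[
\|\Sigma^j_t-\Sigma^j_{t'}\|_{\max}\le C\mu m^{-1/2}|f(t)-f(t')|\le C\mu m^{-1/2}a\,h^{-\alpha}|t-t'|^\alpha .
\]
Choose $h=C(a\mu/\sqrt m)^{1/\alpha}$, so that the H\"older constant is at most $L/4$.

For small $a$, the variances are at most $2$ and $\|A_t-I\|_{\op}\le1/4$. The covariate covariance therefore has eigenvalues at least $1/4$. They are at most $4$ if $\|R\|_{\op}\le2$.

Under $P_0$, the covariate covariance is at least $I/2$, and $\sigma^2\ge1/2$. In both designs below, $\|u/2+\gamma\|_2^2\le1/2$. Together these facts give $\Sigma^0\succeq I/4$. Thus $(\Sigma^0)^{-1/2}A_t(\Sigma^0)^{1/2}-I$ has rank at most one and norm at most $4f(t)(w_j^\top Rw_j)^{1/2}$. It follows that
\[
\|(\Sigma^0)^{-1/2}(\Sigma_t^j-\Sigma^0)(\Sigma^0)^{-1/2}\|_F\le Cf(t).
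\]
The increments are independent Gaussian vectors. By \eqref{gauss} and Jensen's inequality,
\begin{equation}\label{kl}
\KL^{\mathrm s}(P_j,P_0)\le Cn\int f^2\le Cn\,a^{2+1/\alpha}(\sqrt m/\mu)^{-1/\alpha}.
\end{equation}
By Lemma~\ref{lem:test}, part (a) follows once we have designs with the required supports and beta-min and with $\sqrt m/\mu\ge c\kappa$.

\emph{The case $\kappa=\sqrt s$.} Take $m=s-1$, $R=I$, $\gamma=0$ and $\mu=1$, and let $w_j=e_j$ for $M$ indices $j\in N$. The support is $T\cup\{j\}$ and the beta-min is $a$. These models belong to $\cP_H^+(a)$.

\emph{The other cases.} Let $m$ be the largest power of two with $2m\le s-1$. Then $m\ge8$ and $s\le4m$. Inside $N$, choose disjoint sets $T'$ of size $m$, $T''$ of size $s-1-2m$, and $M$ candidate coordinates.

Let $u_0,u_1,\dots,u_M$ be vectors on $T'$ with entries $\pm m^{-1/2}$. Suppose that $u_0$ has only positive entries and that $|u_j^\top u_l|\le\mu$ for $j\ne l$. Let $\mathcal U$ be the matrix whose rows are the $m$ coordinate vectors on $T'$, followed by $u_1,\dots,u_M$. Put $\rho=1/(4B+2)$, and set
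\[
R=\rho\,\mathcal U\mathcal U^\top+(1-\rho)I
\]
on $T'$ and the candidates. Extend $R$ by the identity on the rest of $N$. Let $\gamma$ equal $1/(4\sqrt m)$ on $T'\cup T''$ and zero elsewhere, and take $w_j=e_j-u_j/\rho$.

Since $\mathcal U^\top w_j=(1-1/\rho)u_j$, the vector $Rw_j$ satisfies
\begin{equation}\label{Rw}
(Rw_j)_{T'}=-\frac{1-\rho^2}\rho\,u_j,\qquad (Rw_j)_j=0,\qquad (Rw_j)_l=-(1-\rho)\,u_l^\top u_j
\end{equation}
for the other candidates $l$, and it vanishes elsewhere. Moreover,
\[
\gamma^\top R\gamma=\|\gamma\|_2^2\le\frac3{16},\qquad w_j^\top Rw_j=\frac{1-\rho^2}{\rho^2},\qquad |\gamma^\top Rw_j|\le\frac{|u_0^\top u_j|}{4\rho}.
\]
So \eqref{design} holds. The spot support is $S_0\cup\{j\}$ with $S_0=T\cup T'\cup T''$. The beta-min is $a$, because $(1/4-a/\rho)/\sqrt m\ge a$ when $a\le cs^{-1/2}$.

It remains to choose the sign vectors. By Hoeffding's inequality and a union bound, independent uniform signs give $\mu=\min[1,\{6\log(M+1)/m\}^{1/2}]$ with positive probability. This proves the case $\kappa=s/\sqrt{\log M}$.

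If $M\le s^B$, we use the dual BCH code. Identify $T'$ with the field $\mathbb F_m$, and let $\operatorname{Tr}$ be the trace to $\mathbb F_2$. Consider the vectors
\[
m^{-1/2}\bigl((-1)^{\operatorname{Tr}g(x)}\bigr)_{x\in\mathbb F_m},\qquad g(x)=c_1x+c_3x^3+\dots+c_{4B+1}x^{4B+1},\quad c_i\in\mathbb F_m .
\]
There are $m^{2B+1}>s^B$ polynomials $g$, and $g=0$ gives $u_0$. Weil's bound \cite[Theorem~5.38]{LN} states that $|\sum_x(-1)^{\operatorname{Tr}g(x)}|\le(\deg g-1)\sqrt m$ when $\deg g$ is odd. Applying it to differences gives $\mu=\min(1,4B/\sqrt m)$. This proves the case $\kappa=s$.

When only $c_1$ varies, these vectors form an orthonormal basis. Choose the $M+1$ vectors one basis at a time. If $M\le Bs$, then
\[
\|\mathcal U\|_{\op}^2\le1+\lceil(M+1)/m\rceil\le4B+2 .
\]
Thus $\|R\|_{\op}\le2$, and the models belong to $\cP_H^+(a)$. This completes part (a).

\emph{Part (b).} Use the last design with $M=4$, orthonormal $u_0,\dots,u_4$, and $\mu=m^{-1/2}$. Let $\Pi$ project onto the span of $u,u_1,\dots,u_4$, and put $E^j_t=\Sigma^j_t-\Sigma^0$. By \eqref{blocks} and \eqref{Rw}, $E_t^j$ is a combination of $f(uu_j^\top+u_ju^\top)$ and $f^2uu^\top$ with bounded coefficients. Hence
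\[
E^j_t=\Pi E^j_t\Pi,\qquad \|E^j_t\|_F\le Cf(t),\qquad \|E^j_t\|_{\max}\le Ca/m,\qquad \|\Pi\|_{\max}\le4/m .
\]

We concentrate the perturbation on a few intervals of high variance. Let $\chi(t)=1$ on $[\tau,\tau_n+1/n)$. From then on, let $\chi(t)=m$ on every $m$th observation interval, called a burst, and $\chi(t)=0$ on the others. Take the intervals to be closed on the left. Define $\widetilde\Sigma^j_t=\Sigma^0$ for $t<\tau$, and
\[
\widetilde\Sigma^j_t=\Sigma^0+\{\chi(t)-1\}\Pi/8+\chi(t)E^j_t\qquad(t\ge\tau).
\]
This path is c\`adl\`ag and agrees with $\Sigma^j_\tau$ at $\tau$. For small $a$, its diagonal is at most $2$. Where $\chi=0$, it is at least $I/8$ and does not depend on $j$. On a burst,
\[
\widetilde\Sigma^0_t\succeq(I-\Pi)/8+m\Pi/8,\qquad \|(\widetilde\Sigma^0_t)^{-1/2}mE^j_t(\widetilde\Sigma^0_t)^{-1/2}\|_F\le8\|E^j_t\|_F\le Ca .
\]
So $\widetilde\Sigma^j_t$ is positive definite. Let $\widetilde P_j$ be the law of the observations under $\dd Z_t=(\widetilde\Sigma^j_t)^{1/2}\dd W_t$. Its regression coefficient is supported on $S_0$ and the four candidates at all times.

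The average $\bar\chi$ of $\chi$ over the window of length $k$ lies in $(1-m/k,1]$. The average of $\widetilde\Sigma_t^j-\Sigma^j_\tau$ over that window equals
\[
(\bar\chi-1)(\Pi/8+E^j_\tau)+\frac nk\int\chi(t)(E^j_t-E^j_\tau)\,\dd t .
\]
Its entries are at most $C/k+(L/2)(k/n)^\alpha$. This is at most $L(k/n)^\alpha$ when $k\ge C_3n^{\alpha/(1+\alpha)}$ and $C_3$ is large. Thus $\widetilde P_j\in\cP_A(a)$ for $j\ge1$.

The increments have different laws under $\widetilde P_j$ and $\widetilde P_0$ on at most $nh/m+1$ bursts and two initial intervals. By \eqref{gauss}, each of these contributes at most $Ca^2$. Since $h=C(a/m)^{1/\alpha}$,
\[
\KL^{\mathrm s}(\widetilde P_j,\widetilde P_0)\le Cn\,a^{2+1/\alpha}s^{-1-1/\alpha}+Ca^2 .
\]
For small $c$, this is less than $\frac14\log(4/\eta)$. Lemma~\ref{lem:test} with $d_0=1$ completes the proof.
\end{proof}

\section{Proof of Corollary~\ref{cor}}

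\begin{proof}
The conditions on $p$ give $\Lambda\asymp\log(p/\eta)$ and $p-s+1\ge4d^{1+1/B}$. We use Theorem~\ref{thm3} with a larger fixed value of $B$ where necessary.

Take $\kappa=\sqrt s$ and $M=p-s+1$. Then $\log\{M/(d_0\eta)\}\asymp\Lambda$, which gives $a^*\ge c\Psi(0)$ over both $\cP_H$ and $\cP_H^+$. Next take $\kappa=s$. Over $\cP_H$, let $M=\min(p-s+1,4s^{2B})$. Over $\cP_H^+$, under the conditions of (iii), let $M=\min(p-s+1,4Bs)$. In each case $M\ge4d_0$ and $\log\{M/(d_0\eta)\}\ge c\log(s/\eta)$. Combining the two choices of $\kappa$ gives
\[
a^*\ge c\Psi(\log(s/\eta))
\]
in (i)--(iii). In (i), $\log(s/\eta)\asymp\Lambda$, so this bound has order $s^{1/(2\alpha+1)}\varepsilon_n$.

For the upper bounds in (i)--(iii), we use Theorem~\ref{thm2} with $\cJ=0$. Its windows are feasible by \eqref{windows}, and its output has at most $s$ elements. In (i), omit the first step and take $\ell=\Lambda$. In (ii), $\ell\le\log(2s/\eta)+s\log s$ and $s^{1/\alpha}s\log s\le s^{1/(2\alpha)}\Lambda$. In (iii), $D=16s^2$ gives $\ell\asymp\log(s/\eta)$.

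In (iv), $\log(1/\eta)\asymp\Lambda$, so Theorem~\ref{thm3}(b) gives the lower bound. For the upper bound, apply Theorem~\ref{thm1} with $\omega=s$ and list size $\lceil C_0s\rceil$. Return $A(\lambda_*)$ if it is computed and has at most $s$ elements, and the empty set otherwise. The balancing window is
\[
k=\bigl\lceil(n^{2\alpha}\Lambda/s)^{1/(2\alpha+1)}\bigr\rceil .
\]
The condition $s^{(\alpha+1)/(2\alpha+1)}\varepsilon_n\le cs^{-1/2}$ makes $k/n$ small, so this window is feasible. It also gives $s\le c'n^{2\alpha/(4\alpha+3)}\le c'n^{\alpha/(1+\alpha)}$, where $c'\to0$ as $c\to0$. Hence $k\ge C_3n^{\alpha/(1+\alpha)}$, and $k$ belongs to $\cK$.
\end{proof}

\end{document}
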